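\documentclass[12pt]{article}
\usepackage{amsfonts,mathrsfs,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\msd}{\mathscr{D}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
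\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varepsilon}

\begin{document}

\title{Non-compactness for the spinorial Yamabe equation with real-analytic metrics and on arbitrary spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,g,\sigma)$ be a closed spin manifold of dimension $m$. We study blow-up at bounded energy for the equation
\[
D_g\psi=|\psi|^{\frac2{m-1}}\psi .
\]
Away from the round conformal class, examples were known on $S^m$ for $C^k$ metrics when $m\geq4k+2$ (Isobe, Sire and Xu) and for smooth metrics when $m\geq20$ (Wei and Xu).

We prove two results. $1)$ For every $m\geq4$ there is a \emph{real-analytic} metric on $S^m$, not conformally flat, with a non-compact continuous family of solutions of constant energy. Its Weyl tensor can be taken to vanish nowhere. For $m\geq6$ the energy can be that of one standard bubble, and for $m\geq8$ both properties hold together. $2)$ \emph{Every} closed spin manifold of dimension $m\geq8$ carries a smooth metric with a blow-up sequence whose energies tend to that of the standard bubble from below.
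\end{abstract}

\tableofcontents

\section{Introduction}

On a closed Riemannian manifold $(M,g)$ of dimension $m\geq3$, conformal metrics of scalar curvature one are given by the solutions of the Yamabe equation
\[
-\frac{4(m-1)}{m-2}\Delta_gu+R_gu=u^{\frac{m+2}{m-2}},\qquad u>0 .
\]
Outside the conformal class of the round sphere, and granted the positive mass theorem, these solutions form a compact set when $m\leq24$ \cite{KMS}. Counterexamples of finite regularity were found in \cite{BM}, and smooth ones for all $m\geq25$ in \cite{Brendle,BrMa}. In any dimension, a metric whose Weyl tensor vanishes nowhere admits no blow-up \cite{Druet,LZ,Marques}.

Suppose now that $M$ has a spin structure $\sigma$, and let $D_g$ be the Dirac operator on the spinor bundle $\mbs(M)$. The spinorial Yamabe equation is
\begin{equation}\label{SY}
D_g\psi=|\psi|^{\frac2{m-1}}\psi .
\end{equation}
It is conformally invariant, and so is the energy $\ce(\psi)=\int_M|\psi|^{2m/(m-1)}d\vol_g$. The ground states on the round sphere have energy
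\[
\Lm=\Big(\frac m2\Big)^m\omega_m,\qquad \omega_m=\Vol(S^m,g_{S^m}),
\]
and this is the lowest level at which solutions can blow up \cite{Ammann2009,Isobe11}. The equation governs the B\"ar--Hijazi--Lott invariant $\lm^+_{min}(M,g,\sigma)=\inf_{\tilde g\in[g]}\lm_1^+(\tilde g)\Vol(M,\tilde g)^{1/m}$, where $\lm_1^+$ is the first positive Dirac eigenvalue. By \cite{Ammann2003,AGHM},
\begin{equation}\label{BHL}
\lm^+_{min}(M,g,\sigma)\leq\Lm^{1/m}.
\end{equation}

Without an energy bound, compactness fails for simple reasons: the plane waves on a flat torus are an example, and more are given in \cite{WX}. Blow-up at bounded energy for a non-round metric was first obtained by Isobe, Sire and Xu \cite[Theorem 1.2]{ISX}. For $k\geq1$ and $m\geq4k+2$ they found a $C^k$ metric on $S^m$, not locally conformally flat, and solutions $\psi_i$ with $\sup|\psi_i|\to\infty$, $\ce(\psi_i)<\Lm$ and $\ce(\psi_i)\to\Lm$. For this metric \eqref{BHL} is strict. They asked whether the metric could be smooth. Wei and Xu \cite{WX} recently showed that it can when $m\geq20$, and that $20$ is the sharp threshold for a class of radial constructions.

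Both works superpose infinitely many localized perturbations of the round metric. Such a metric cannot be analytic, and its Weyl tensor, when continuous, is zero at the blow-up point. This leaves two questions.

\begin{Ques}\label{Q1}
Can solutions of bounded energy blow up for a real-analytic metric that is not conformally round? Must the Weyl tensor vanish at a blow-up point?
\end{Ques}

\begin{Ques}\label{Q2}
Which spin manifolds admit blow-up at the lowest energy level?
\end{Ques}

Our main result answers Question \ref{Q1} in all dimensions $m\geq4$.

\begin{Thm}\label{main1}
Let $m\geq4$. Every $C^\infty$ neighborhood of $g_{S^m}$ contains a real-analytic metric $g$ which admits a continuous family $\{\psi_\lm\}_{\lm>0}\subset C^1(S^m,\mbs(S^m))$ such that:
\begin{itemize}
\item[$(1)$] $g$ is not locally conformally flat, and \eqref{BHL} is strict;
\item[$(2)$] every $\psi_\lm$ is a nontrivial solution of \eqref{SY};
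\item[$(3)$] $\ce(\psi_\lm)$ does not depend on $\lm$;
\item[$(4)$] as $\lm\to0$ the energy concentrates at one point, and $\sup_{S^m}|\psi_\lm|\to\infty$.
\end{itemize}
Any one of the following can be required in addition:
\begin{itemize}
\item[$(a)$] for $m\geq4$, the Weyl tensor of $g$ vanishes nowhere;
\item[$(b)$] for $m\geq6$, $\ce(\psi_\lm)=\Lm$;
\item[$(c)$] for $m\geq8$, both $(a)$ and $(b)$.
\end{itemize}
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(1)] Case $(b)$ covers every dimension treated in \cite[Theorem 1.2]{ISX}. It gives the conclusions of that theorem for an analytic metric, except that the energies equal $\Lm$ instead of tending to $\Lm$ from below.
\item[(2)] By case $(c)$, there is no Weyl vanishing theorem for \eqref{SY} when $m\geq8$, even for a single standard bubble and an analytic metric.
\end{itemize}
\end{Rem}

Our second result concerns Question \ref{Q2}. It keeps the energies strictly below $\Lm$ and makes no assumption on the topology, the spin structure or $\ker D_g$.

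\begin{Thm}\label{main2}
Let $(M,\sigma)$ be a closed connected spin manifold of dimension $m\geq8$, and let $g_*$ be a smooth metric that is conformally flat on some non-empty open set. Every $C^\infty$ neighborhood of $g_*$ contains a smooth metric $g$ which admits a sequence $\{\psi_i\}\subset C^1(M,\mbs(M))$ such that:
\begin{itemize}
\item[$(1)$] $g$ is not locally conformally flat, and \eqref{BHL} is strict;
\item[$(2)$] every $\psi_i$ is a nontrivial solution of \eqref{SY};
\item[$(3)$] $\ce(\psi_i)<\Lm$ for all $i$, and $\ce(\psi_i)\to\Lm$;
\item[$(4)$] $\sup_M|\psi_i|\to\infty$.
\end{itemize}
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(1)] Metrics such as $g_*$ exist on every $M$. For $M=S^m$, Theorem \ref{main2} contains \cite[Theorem 1.2]{ISX} whenever $m\geq8$, in particular for all $k\geq2$, and lowers the bound $m\geq20$ of \cite{WX}. Our examples lie outside the radial class for which that bound is sharp.
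\item[(2)] We do not settle Theorem \ref{main1} for $m=3$, its case $(b)$ for $m=4,5$, or Theorem \ref{main2} for $m\leq7$. Nor do we know whether an analytic metric can have a blow-up sequence with energies strictly below $\Lm$.
\end{itemize}
\end{Rem}

The proof of Theorem \ref{main1} uses exact solutions. We foliate $S^m$ by round spheres $S^d$ and deform the leaves so that the Dirac operator is unchanged on a dilation invariant space of spinors. The dilations are no longer conformal maps, but they still act on the solutions in that space. After the preliminaries of Section \ref{sec:pre}, this principle is formulated in Section \ref{sec:abs}. In Section \ref{sec:an} we find such deformations for $d=3$, $5$ and $7$, which give $(a)$, $(b)$ and $(c)$. Section \ref{sec:M} proves Theorem \ref{main2} by a finite-dimensional reduction in the tradition of \cite{AM,Brendle,IX,ISX}. It uses the fact, observed in \cite{WX}, that a Weyl-type perturbation can lower the energy of a bubble if the spinor parameter is chosen well. Two technical proofs are placed in the Appendix.

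\section{Preliminaries}\label{sec:pre}

\subsection{Projecting the problem to $\R^m$}

Throughout, $m\geq4$ and
\[
a=\frac{m-1}2,\qquad p=\frac{2m}{m-1},\qquad q=\frac{2m}{m+1},\qquad N(\psi)=|\psi|^{p-2}\psi .
\]
We write $\mbs_m$ for the spinor module and $\inp\cdot\cdot$ for the real part of the Hermitian product. Clifford multiplication is juxtaposition, with $vv=-|v|^2$. Vectors and $2$-forms are skew-symmetric, while $3$-forms and $4$-forms are symmetric. Solutions of \eqref{SY} are the critical points of
\[
J_g(\psi)=\int_M\Big(\frac12\inp{D_g\psi}\psi-\frac1p|\psi|^p\Big)d\vol_g,
\]
and they satisfy $\ce(\psi)=2mJ_g(\psi)$.

Let $B$ be a field of positive $g$-symmetric endomorphisms of $TM$ with $\det B=1$. The metric $g_B=g(B^{-1}\cdot,B^{-1}\cdot)$ has the same volume form as $g$. We identify the two spinor bundles isometrically as in \cite{BG}, and write $D_B$ for the Dirac operator of $g_B$. This construction commutes with conformal changes of $g$. Hence stereographic projection turns \eqref{SY} for $(g_{S^m})_B$ into \eqref{SY} for $(g_{\R^m})_B$. The Euclidean Dirac operator is denoted by $D$.

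\subsection{Configuration spaces}

On $M$ we use $W^{1,q}$ with the norm $\|\psi\|=\|\nabla\psi\|_q+\|\psi\|_p$. On $\R^m$ we use the completion $\msd$ of $C_c^\infty$ in the same norm. The operator $D:\msd\to L^q$ is an isomorphism, and stereographic projection identifies $\msd$ with $W^{1,q}(S^m)$. Weak solutions of \eqref{SY} in $W^{1,q}\subset H^{1/2}$ are of class $C^1$ \cite[Appendix]{Isobe11}. By \cite{Ammann2003,Ammann2009},
\begin{equation}\label{var}
\lm^+_{min}(M,g,\sigma)\leq\frac{\|D_g\psi\|_q^2}{\int\inp{D_g\psi}\psi}\qquad\text{whenever }\int\inp{D_g\psi}\psi>0 .
\end{equation}
For a nontrivial solution the right-hand side is $\ce(\psi)^{1/m}$.

For $z=(\lm,\xi,\ga)$ with $\lm>0$, $\xi\in\R^m$ and a unit spinor $\ga\in\mbs_m$, the standard bubble is
\[
U_z=f_z\,(\lm-(x-\xi))\ga,\qquad f_z=(m\lm)^a(\lm^2+|x-\xi|^2)^{-m/2}.
\]
It satisfies $DU_z=N(U_z)$, $|U_z|^p=m\lm f_z^2$ and $\ce(U_z)=\Lm$.

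\subsection{Geometric preliminaries and expansion of the functional}

Let $F_1,\dots,F_m$ be a local Euclidean orthonormal frame and $X_i=BF_i$. The local expression of the spin connection gives
\begin{equation}\label{frame}
D_B=\sum_iF_i\Big(\nabla^F_{X_i}+\frac12\dv X_i\Big)+\frac14\sum_{i<j<l}(c_{ijl}+c_{jli}+c_{lij})F_iF_jF_l ,
\end{equation}
where
\[
c_{ijl}=g_B([X_i,X_j],X_l),\qquad \nabla^F_X=\pa_X-\frac14\sum_jF_j\,(\pa_XF_j).
\]
The connection $\nabla^F$ commutes with multiplication by each $F_j$. In the standard frame $e_1,\dots,e_m$ this becomes (cf.\ \cite{AGHM})
\begin{equation}\label{cart}
D_B=\sum_{i,j}B_{ij}e_i\pa_j+\frac12\dv B+\Om(B),\qquad \Om(B)=\frac14\sum_{i,j,l\text{ distinct}}\big((\pa_{Be_i}B)B^{-1}\big)_{jl}\,e_ie_je_l .
\end{equation}
For a trace-free symmetric matrix function $h$ we put
\begin{gather*}
\Om_h=\frac14\sum_{i,j,l\text{ distinct}}(h\,\pa_ih)_{jl}\,e_ie_je_l,\qquad R_h(z)=\sum_{i,j}h_{ij}e_i\pa_jU_z+\frac12(\dv h)U_z,\\
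S_h(z)=\int_{\R^m}\Big(\frac1{4m}|h|^2|U_z|^p+\frac12\inp{\Om_hU_z}{U_z}\Big)dx .
\end{gather*}
Note that $\Om(e^h)=\Om_h+O(|h|^2|\pa h|)$ for bounded $h$.

\begin{Lem}\label{lem:exp}
\begin{itemize}
\item[$(1)$] For every real function $\chi$,
\[
\inp{D_B(\chi U_z)}{\chi U_z}=\chi^2\Big(\frac{\tr B}m|U_z|^p+\inp{\Om(B)U_z}{U_z}\Big).
\]
\item[$(2)$] If $h(x)x=0$ and $\dv h=0$, then $R_h(\lm,0,\ga)=0$.
\item[$(3)$] For every real function $u$ we have $\Om_{uh}=u^2\Om_h$. If $h\nabla u=0$, then $R_{uh}=uR_h$.
\end{itemize}
\end{Lem}

\begin{proof}
For any symmetric matrix $B$ we have $\sum B_{ij}e_i\pa_jU_z=(B\nabla\log f_z)U_z+(\tr B)f_z\ga$. This gives (2). It also gives (1), since vectors are skew-symmetric and $\inp{f_z\ga}{U_z}=|U_z|^p/m$. Assertion (3) follows from the definitions and the symmetry of $h^2$.
\end{proof}

Thus the functional at $U_z$ has no first order term in $h$, and $S_h(z)$ is its second order term.

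\begin{Lem}\label{lem:strict}
Let $B_\vr=I+\vr h+O(\vr^2)$ be a smooth family on $S^m$ with $\det B_\vr=1$. Suppose that, in stereographic coordinates,
\begin{equation}\label{crit}
2S_h(z)<\int_{\R^m}\inp{D^{-1}R_h(z)}{R_h(z)}\,dx\qquad\text{for some }z.
\end{equation}
Then for small $\vr\neq0$ the inequality \eqref{BHL} is strict for $(g_{S^m})_{B_\vr}$, and this metric is not locally conformally flat.
\end{Lem}

\begin{proof}
Let $v=(D_{B_\vr}-D)U_z=\vr R_h(z)+O(\vr^2)$ and $\psi=U_z-D_{B_\vr}^{-1}v$. Then $D_{B_\vr}\psi=N(U_z)$, whose squared $L^q$ norm is $\Lm^{1+1/m}$. By Lemma \ref{lem:exp}(1), $\int\inp v{U_z}=2\vr^2S_h(z)+O(\vr^3)$. Hence
\[
\int\inp{D_{B_\vr}\psi}\psi=\Lm-\int\inp v{U_z}+\int\inp{D_{B_\vr}^{-1}v}v>\Lm ,
\]
and \eqref{var} gives the strict inequality. A locally conformally flat metric on $S^m$ is conformally equivalent to the round one \cite{Kuiper}, for which equality holds.
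\end{proof}

\section{Abstract setting}\label{sec:abs}

Fix $3\leq d\leq m-1$. For $x=(x',x'')\in\R^{d+1}\times\R^{m-d-1}$ put
\[
\rho=|x'|,\qquad n=x'/\rho\in S^d,\qquad y=(\rho,x'').
\]
The corresponding point of $S^m\subset\R^{d+1}\times\R^{m-d}$ is $X=(X',X'')$, where
\[
X'=\frac{2x'}{1+|x|^2},\qquad X''=\frac{(2x'',|x|^2-1)}{1+|x|^2}.
\]
We write $r=|X'|$. The functions of $y$ are exactly the functions of $X''$, and $r$ is one of them.

\begin{Def}
A \emph{diagonal path} is a smooth family $B_\tau$, for $|\tau|$ small, of positive symmetric endomorphism fields of $TS^d$ such that $B_0=I$, $\det B_\tau=1$, and on a dense open set all $B_\tau$ are diagonal in local orthonormal frames independent of $\tau$.
\end{Def}

A diagonal path and a small function $\tau(y)$ define a field $B$ on $\R^m$, and on $S^m$, away from the axis $\{\rho=0\}$. It acts as $B_{\tau(y)}$ on vectors tangent to the spheres $\{y=\mathrm{const}\}$ and as the identity on their normals. The next formula is a variant of the one for generalized cylinders \cite{BGM}.

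\begin{Lem}\label{lem:sep}
There are symmetric first order operators $\cd_\tau$ on $\mbs_m$-valued functions on $S^d$ such that
\[
D_B=n\Big(\pa_\rho+\frac d{2\rho}\Big)+\sum_{j>d+1}e_j\pa_j+\frac1\rho\cd_{\tau(y)} .
\]
They anticommute with $n$ and with $e_j$, $j>d+1$. For constant $\ga$ we have $\cd_0\ga=-\frac d2n\ga$.
\end{Lem}

\begin{proof}
Let $F_1,\dots,F_d$ diagonalize the path, and extend them independently of $y$. Apply \eqref{frame} to the frame consisting of $n$, the $e_j$ and the $F_i$. The brackets $[n,BF_i]$ and $[e_j,BF_i]$ are multiples of $F_i$, and $[BF_i,BF_l]$ is tangent to the spheres. So only triples of tangential vectors contribute to the last sum in \eqref{frame}, and no derivative of $\tau$ occurs. We define $\rho^{-1}\cd_\tau$ to be the sum of all tangential terms. Each of them contains an odd number of the $F_i$, which gives the anticommutation. The last assertion says that $D\ga=0$.
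\end{proof}

Consider the space
\[
\cw=\{\phi\in C^\infty(S^d,\mbs_m):\ \cd_\tau\phi=\cd_0\phi\text{ for all }\tau\}.
\]
By Lemma \ref{lem:sep} it is stable under multiplication by $n$ and by $e_j$, $j>d+1$.

\begin{Prop}\label{prop:abs}
Suppose that $B$ extends smoothly to $S^m$. Let $\psi\in\msd\setminus\{0\}$ solve $D\psi=N(\psi)$, with $\psi(y,\cdot)\in\cw$ for all $y$. Then the spinors $\psi_\lm=\lm^{-a}\psi(\cdot/\lm)$, transplanted to $S^m$, satisfy $(2)$--$(4)$ of Theorem \ref{main1} for $g=(g_{S^m})_B$. If $\cw$ contains a constant unit spinor $\ga$, one may take $\psi=U_{1,0,\ga}$, and then $\ce(\psi_\lm)=\Lm$.
\end{Prop}

\begin{proof}
The $\psi_\lm$ are the images of one $C^1$ solution on the round sphere under conformal dilations. They have the same energy, which concentrates at $x=0$ as $\lm\to0$. Since $\psi_\lm(y,\cdot)\in\cw$, Lemma \ref{lem:sep} gives $D_g\psi_\lm=D_{g_{S^m}}\psi_\lm$ on a dense set, hence everywhere. Lengths of spinors and volume forms agree for the two metrics. Finally, $\ga\in\cw$ implies $x\ga=(\rho n+x'')\ga\in\cw$.
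\end{proof}

On Riemannian products, eigenspinors of constant length were used to reduce \eqref{SY} in \cite{SX,WX}. What we need here is a non-constant path of metrics through the round one along which such an eigenspinor and its eigenvalue do not move.

\section{The non-compactness for real-analytic metrics}\label{sec:an}

\subsection{Some basic facts}

Let $d=3$ or $7$, identify $\R^{d+1}$ with $\mathbb H$ or $\mathbb H^2$, and let $I_1,I_2,I_3$ be left multiplication by $i,j,k$. Put $E_i=I_in$. Tangent vectors of $S^d$ orthogonal to the $E_i$ are called horizontal. Let $B$ multiply $E_i$ by $b_i>0$ and horizontal vectors by $b_0>0$, where $b_1b_2b_3b_0^{d-3}=1$. A curve $b(\tau)$ with all $b_i(0)=1$ is a diagonal path, and we write $\cd_b$ for the associated operator. Set
\[
\Ga=e_1e_2e_3e_4,\qquad \varpi_i=\frac12\sum_\al F_\al\,(I_iF_\al),
\]
where $F_\al$ is a horizontal orthonormal frame; thus $\varpi_i=0$ if $d=3$. In sums over $i$, the triple $(i,j,l)$ is a cyclic permutation of $(1,2,3)$.

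\begin{Lem}\label{lem:quat}
For constant $\ga$,
\begin{equation}\label{quat}
\cd_b\ga=\Big[-\frac{b_1+b_2+b_3+(d-3)b_0}2\,n+\frac12\sum_i\Big(b_i-\frac{b_jb_l}{b_i}\Big)E_1E_2E_3-\sum_i\frac{(b_i-b_0)^2}{2b_i}E_i\varpi_i\Big]\ga .
\end{equation}
\begin{itemize}
\item[$(1)$] If $d=3$ and $\Ga\ga=\ga$, then $\cd_b\ga=-\mu(b)n\ga$ and $\cd_b(E_1\ga)=-\hat\mu(b)nE_1\ga$, where
\[
\mu(b)=b_1+b_2+b_3-\frac12\sum_ib_i^{-2},\qquad \hat\mu(b)=-b_1+b_2+b_3+\frac12\sum_ib_i^{-2}.
\]
\item[$(2)$] Let $d=7$, let $\mbs_8\subset\mbs_m$ be an irreducible module for $e_1,\dots,e_8$, and let $\mbs_8^+$ be the half on which $e_1\cdots e_8=1$. There are unit spinors $\ga_1,\ga_2,\ga_3\in\mbs_8^+$, orthogonal for the Hermitian product, such that $\cd_b\ga_k=-\mu_k(b)n\ga_k$, where
\[
\mu_k(b)=2b_0+\frac12\sum_i\frac{b_jb_l}{b_i}+\sum_i(1-2\de_{ik})\frac{(b_i-b_0)^2}{b_i}.
\]
\end{itemize}
\end{Lem}

For $d=3$, computations of this kind go back to \cite{Hitchin,Bar}. The proof is given in Appendix \ref{app:quat}.

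\begin{Lem}\label{lem:weyl}
Let $b(\tau)$ be a real-analytic curve as above, and let $g_\vr$ be the metric on $S^m$ obtained from $\tau=\vr r^2$. For small $\vr\neq0$:
\begin{itemize}
\item[$(1)$] $g_\vr$ is real-analytic, and $g_\vr\to g_{S^m}$ in $C^\infty$ as $\vr\to0$;
\item[$(2)$] if $\dot b_1(0),\dot b_2(0),\dot b_3(0)$ are not all equal, the Weyl tensor of $g_\vr$ vanishes nowhere.
\end{itemize}
\end{Lem}

\begin{proof}
(1) The projections onto the $E_i$ and onto the horizontal space become polynomial in $X'$ when multiplied by $r^2$. The functions $r^{-2}(b_i(\vr r^2)-1)$ are analytic in $(\vr,X)$.

(2) Put $\bt_i=\dot b_i(0)$. Let $\mathsf R$ be the algebraic curvature tensor on $\R^{m+1}$ with
\[
\mathsf R(v,w,v,w)=\bt_0|v'\wedge w'|^2+\sum_i(\bt_i-\bt_0)\inp{I_iv'}{w'}^2,
\]
where $\bt_0=0$ if $d=3$. Up to $O(\vr^2)$, the metric $g_\vr$ is induced on $S^m$ by $|v|^2-2\vr\,\mathsf R(v,X,v,X)$. This ambient metric has curvature $6\vr\mathsf R+O(\vr^2)$, and $S^m$ is umbilic in it up to $O(\vr)$. By the Gauss equation, the Weyl tensor of $g_\vr$ at $X$ is $6\vr$ times the Weyl part of $\mathsf R|_{X^\perp}$, up to $O(\vr^2)$.

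Write $X=(\cos s\,u,\sin s\,\tilde u)$ with unit vectors $u,\tilde u$. The vectors $v_0=(-\sin s\,u,\cos s\,\tilde u)$ and $v_i=(I_iu,0)$ are orthonormal in $X^\perp$, and
\[
\mathsf R(v_0,v_i,v_0,v_i)+\mathsf R(v_j,v_l,v_j,v_l)=(1+\sin^2s)\bt_i .
\]
For a tensor with zero Weyl part, the left-hand side would not depend on $i$. Compactness of $S^m$ concludes the proof.
\end{proof}

To apply Lemma \ref{lem:strict}, let $h=\tau(y)\dot B_0$ for one of these paths. We have $\dv(E_i\otimes E_i)=-n/\rho$, and the horizontal projection has divergence $-(d-3)n/\rho$. As $h$ is trace-free, $\dv h=0$. Also $h(x)x=0$, so
\begin{equation}\label{Rzero}
R_h(\lm,0,\ga)=0\qquad\text{for all }\lm\text{ and }\ga.
\end{equation}
Next, suppose that $\cd_b\ga=-(\frac d2+\de)n\ga$ and let $z=(\lm,0,\ga)$. Lemma \ref{lem:sep} gives $(D_B-D)U_z=-\rho^{-1}\de f_z(\lm+x)n\ga$. Its product with $U_z$ is $2\lm\de f_z^2=\frac2m\de|U_z|^p$. Comparing second order terms with Lemma \ref{lem:exp}(1), we get
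\begin{equation}\label{Skappa}
\de=\kappa\tau^2+O(\tau^3)\quad\Longrightarrow\quad S_h(\lm,0,\ga)=\frac\kappa m\int_{\R^m}\tau(y)^2|U_z|^p\,dx .
\end{equation}

Finally, for $d=3$ let
\[
\cw_1=\{E_1\ga+nE_1\ga':\ \ga,\ga'\in\ker(\Ga-1)\}.
\]

\begin{Lem}\label{lem:exist}
For every $m\geq4$ there is a solution $\psi\in\msd\setminus\{0\}$ of $D\psi=N(\psi)$ with $\psi(y,\cdot)\in\cw_1$ for all $y$.
\end{Lem}

The proof is given in Appendix \ref{app:exist}.

\begin{Rem}
For $m=4$ there is an explicit solution, of energy $(5/3)^3\Lm$:
\[
\psi=\Big(\frac{20}3\Big)^{3/2}\frac{\rho\,(1-\rho^{5/3}n)E_1\ga}{(1+\rho^{10/3})^2},\qquad \Ga\ga=\ga,\quad|\ga|=1 .
\]
\end{Rem}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of case $(a)$]
Take $d=3$ and $b=(e^v,e^{\tau-v/2},e^{-\tau-v/2})$. Then
\[
\hat\mu(b)=-e^v+2e^{-v/2}\cosh\tau+\tfrac12e^{-2v}+e^v\cosh2\tau .
\]
At $\tau=v=0$ we have $\hat\mu=\frac52$, $\pa_\tau\hat\mu=0$ and $\pa_v\hat\mu=-2$. So the equation $\hat\mu=\frac52$ defines an analytic function $v(\tau)=O(\tau^2)$. The resulting curve has $\dot b(0)=(0,1,-1)$, and $\cw_1\subset\cw$ by Lemma \ref{lem:quat}(1).

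By Lemma \ref{lem:weyl}, the metrics $g_\vr$ are analytic and have nowhere vanishing Weyl tensor. Lemma \ref{lem:exist} and Proposition \ref{prop:abs} give (2)--(4). Along the curve, $\mu(b)=\frac32-\tau^2+O(\tau^3)$. Hence \eqref{Rzero} and \eqref{Skappa} yield \eqref{crit}, and Lemma \ref{lem:strict} gives (1).
\end{proof}

For the lowest energy we need a constant spinor in $\cw$. The homogeneous metrics on $S^3$ cannot provide one, since
\begin{equation}\label{mumax}
\mu(b)=\frac32-\frac12\sum_i(\log b_i)^2+O(|\log b|^3)\qquad\text{on }\{b_1b_2b_3=1\}.
\end{equation}
On $S^5$ this loss can be balanced by a second deformation.

\begin{proof}[Proof of case $(b)$]
\emph{Step 1: the path.} Take $d=5$ and write $n=(\cos s\,n_1,\sin s\,n_2)$, with $n_1\in S^3\subset\mathbb H$, $n_2\in S^1\subset\C$ and $0<s<\frac\pi2$. We use the frame
\[
T=\pa_sn,\qquad E_i=I_in_1\quad(i=1,2,3),\qquad E_4=\sqrt{-1}\,n_2 .
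\]
Let $B$ multiply these vectors by functions $\nu$, $\al b_i$, $\zeta$ of $s$ respectively, where
\[
b_1b_2b_3=1,\qquad \nu\al^3\zeta=1 .
\]
Let $\ga$ be constant with $\Ga\ga=\ga$. We evaluate the terms of \eqref{frame} on $\ga$. First,
\[
T\nabla^F_T\ga=-\tfrac12n\ga,\qquad E_4\nabla^F_{E_4}\ga=-\frac{n_2\ga}{2\sin s},\qquad \dv(\nu T)=\nu'+\nu(\cot s-3\tan s).
\]
The other tangential divergences vanish, and the only triple that contributes is $(E_1,E_2,E_3)$. The pair $(n,T)$ differs from $(n_1,n_2)$ by a rotation that is constant along $E_1,\dots,E_4$. So the terms involving $E_1,E_2,E_3$ are those of \eqref{quat} for $d=3$, with $n_1$ in place of $n$, multiplied by $\al/\cos s$. They add up to $-\al\mu(b)n_1\ga/\cos s$.

Put $\eta=\frac23\al\mu(b)$. Since $n_1=\cos s\,n-\sin s\,T$ and $n_2=\sin s\,n+\cos s\,T$, we obtain
\[
2\cd\ga=-(\nu+3\eta+\zeta)\,n\ga+\big(\nu'+3(\eta-\nu)\tan s+(\nu-\zeta)\cot s\big)T\ga .
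\]
Thus $\ga\in\cw$ as soon as
\begin{equation}\label{linear}
\nu+3\eta+\zeta=5,\qquad \nu'+3(\eta-\nu)\tan s+(\nu-\zeta)\cot s=0 .
\end{equation}
These equations are linear. With $\mathsf c=\cos^2s$ and $\mathsf s=\sin^2s$, they are solved by
\begin{equation}\label{solution}
\nu=1+3\tau\,\mathsf{cs},\qquad \eta=1+\tau\,\mathsf{cs}\,(5\mathsf s-4\mathsf c),\qquad \zeta=1+9\tau\,\mathsf{cs}\,(\mathsf c-2\mathsf s).
\end{equation}
Indeed, the first equation follows from $\mathsf c+\mathsf s=1$, and the left-hand side of the second is $27\tau\,\mathsf{cs}\,(\mathsf s\cot s-\mathsf c\tan s)=0$.

It remains to find $b$ and $\al$. With $\al=3\eta/(2\mu(b))$, the condition $\nu\al^3\zeta=1$ reads
\begin{equation}\label{morse}
\big(\tfrac23\mu(b)\big)^3=\nu\eta^3\zeta .
\end{equation}
On the plane $\nu+3\eta+\zeta=5$, the right-hand side has a non-degenerate maximum $1$ at $(1,1,1)$. By \eqref{mumax}, the left-hand side has a non-degenerate local maximum $1$ at $(1,1,1)$ on the surface $b_1b_2b_3=1$. The real-analytic Morse lemma therefore gives an analytic local diffeomorphism $(\nu,\eta,\zeta)\mapsto b$ between these two surfaces, fixing $(1,1,1)$, for which \eqref{morse} holds. Composing it with \eqref{solution}, we get a diagonal path with $\ga\in\cw$.

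\emph{Step 2: analyticity.} Let $\theta$ be a polynomial and $\tau=\vr r^8\theta(X'')$. Put $r_1=r\cos s$ and $r_2=r\sin s$, so that $r_1^2$ and $r_2^2$ are polynomials in $X$. By \eqref{solution}, $\nu-1$ and $\eta-1$ are polynomials divisible by $r^2r_1^2r_2^2$. Each eigenvalue of $B-I$ is an analytic function of $(\nu,\eta)$ vanishing at $(1,1)$, so it is $r^2r_1^2r_2^2$ times an analytic function of $(\vr,X)$. The projections onto $T,E_1,\dots,E_4$ become polynomial when multiplied by $r^2r_1^2r_2^2$. Hence $B$ is analytic in $(\vr,X)$ for small $\vr$. Proposition \ref{prop:abs} gives (2)--(4) with $\ce(\psi_\lm)=\Lm$.

\emph{Step 3: choice of $\theta$.} We show that \eqref{crit} holds for $h=r^8\theta\dot B_0$ with a suitable $\theta$. Then Lemma \ref{lem:strict} gives (1).

First let $h=\tau\dot B_0$, where $\tau(y)\not\equiv0$ is smooth with compact support in $\{\rho>0\}$. Put $\bar x=(x_1,\dots,x_4)$. By Step 1 and \eqref{quat},
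\[
\Om(B)=\frac\al{2|\bar x|}\sum_i(b_i-b_i^{-2})E_1E_2E_3,\qquad E_1E_2E_3=-n_1\Ga .
\]
Its quadratic part is $\Om_h=\varphi\,\bar x\Ga$, with $\varphi=\frac34|\bar x|^{-2}\tau^2\sum_i\dot b_i(0)^2$. The function $\varphi\geq0$ is not identically zero, has compact support and is invariant under rotations of $\bar x$. For $\xi$ outside the support of $h$ and $\lm\to0$,
\[
S_h(\lm,\xi,\ga)=-\tfrac12(m\lm)^{m-1}\inp{A(\xi)\ga}\ga+O(\lm^m),\qquad A(\xi)=\int\varphi\sum_{i\leq4}x_iG_i(x-\xi)\,dx,
\]
where $G_i(v)=|v|^{-2m}ve_i\Ga v$. For $v\in\R^4$ we have
\[
\sum_{i\leq4}\pa_iG_i(v)=|v|^{-2m}(-4\Ga v+4v\Ga+2m\Ga v)=(2m-8)|v|^{-2m}\Ga v .
\]
For $i\leq4$ and all $j$ we have $\int\varphi x_i=0$ and $\int\varphi x_ix_j=c\,\de_{ij}$ with $c>0$. Taylor's formula gives
\[
A(-te_1)=c(2m-8)t^{1-2m}\Ga e_1+O(t^{-2m})\qquad\text{as }t\to\infty .
\]
The symmetric involution $\Ga e_1$ anticommutes with $\Ga$, so it has both eigenvalues $\pm1$. Hence $S_h(z)<0$ for some $z$, which we fix.

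Now replace $\tau$ by $\tau\cos(j\rho)$. By Lemma \ref{lem:exp}(3), the integrand of $S_h(z)$ is multiplied by $\cos^2(j\rho)$, and $R_h(z)$ by $\cos(j\rho)$. As $j\to\infty$, the left-hand side of \eqref{crit} has a negative limit. The right-hand side tends to $0$, because $D^{-1}$ is compact on $L^2$ of a bounded set. So \eqref{crit} holds for some $j$. Finally, approximate $r^{-8}\tau\cos(j\rho)$ uniformly on $\{|X''|\leq1\}$ by a polynomial $\theta$. By Lemma \ref{lem:exp}(3), both sides of \eqref{crit} are continuous under this approximation.
\end{proof}

\begin{proof}[Proof of case $(c)$]
Take $d=7$. For $u\in\R^3$ put $\bar u=u_1+u_2+u_3$, $b_0=e^{-\bar u/7}$ and $b_i=b_0e^{u_i}$. Then
\begin{equation}\label{muk}
\begin{aligned}
\mu_k&=e^{-\bar u/7}\Big(2+\frac12\sum_ie^{\bar u-2u_i}+2\sum_i(1-2\de_{ik})(\cosh u_i-1)\Big)\\
&=\frac72+2(|u|^2-u_k^2)-\frac27\bar u^2+O(|u|^3).
\end{aligned}
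\end{equation}
For $u=\tau(1,0,v)$, the function $\tau^{-2}(\mu_3-\frac72)$ is analytic in $(\tau,v)$. At $\tau=0$ it equals $2-\frac27(1+v)^2$, which has a simple zero at $v=\sqrt7-1$. So there is an analytic curve along which $\mu_3\equiv\frac72$, with initial velocity $w=(1,0,\sqrt7-1)$ in the variables $u$. For this path $\ga_3\in\cw$. Lemma \ref{lem:weyl} and Proposition \ref{prop:abs} give all assertions except the strict inequality.

Let $h=r^2\dot B_0$, so that $|h|^2=r^4(|w|^2-\frac17\bar w^2)$, and put $c=\frac1m\int r^4|U_{1,0,\ga}|^p>0$. Here $\Om_h$ is a $3$-form in $e_1,\dots,e_8$, odd in $x'$ and even in $x''$. Therefore only the part $2x'\wedge\Om_h$ of $(1+x)\Om_h(1-x)$ contributes to $S_h(1,0,\ga)$, and
\[
S_h(1,0,\ga)=\frac c4\Big(|w|^2-\frac17\bar w^2\Big)+\inp{A\ga}\ga
\]
for a $4$-form $A$ on $\R^8$. Such a form is trace-free on the $8$-dimensional space $\mbs_8^+$. Thus the sum of $S_h(1,0,\cdot)$ over a unitary basis of $\mbs_8^+$ is $c(2|w|^2-\frac27\bar w^2)$. By \eqref{Skappa} and \eqref{muk}, the sum over $\ga_1,\ga_2,\ga_3$ is $c(4|w|^2-\frac67\bar w^2)$. The five remaining basis vectors contribute
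\[
c\Big(-2|w|^2+\frac47\bar w^2\Big)\leq-\frac27c|w|^2<0 .
\]
So $S_h(1,0,\ga)<0$ for some $\ga$. By \eqref{Rzero} this is \eqref{crit}, and Lemma \ref{lem:strict} applies.
\end{proof}

\section{The non-compactness on an arbitrary spin manifold}\label{sec:M}

In this section $m\geq8$. Fix a cut-off function $0\leq\chi\leq1$ on $\R^m$, equal to $1$ for $|x|\leq1$ and supported in $\{|x|<2\}$. The symbol $\perp$ refers to the pairing $\int\inp\cdot\cdot$.

\subsection{Some basic facts}

Let $T_z$ be the tangent space at $U_z$ to the family of bubbles. The operator $L_z=D-N'(U_z):\msd\to L^q$ is symmetric and Fredholm of index zero, and $\ker L_z=T_z$ by \cite[Sections 5, 6]{Isobe13}. Put $\cz_z=\chi\big(\frac{x-\xi}\lm\big)T_z$. The elements of $T_z$ are analytic, so the pairing of $\cz_z$ with $T_z$ is non-degenerate. Consequently
\begin{equation}\label{coer}
\|w\|+\|c\|_q\leq C\|L_zw-c\|_q\qquad\text{for }w\perp\cz_z,\ c\in\cz_z ,
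\end{equation}
and by scaling $C$ is independent of $z$.

Let $h$ be smooth, symmetric and trace-free, with $|h|+(1+|x|)|\pa h|\leq C(1+|x|)^3$. Since $m\geq8$, the integral $S_h(z)$ converges absolutely and $R_h(z)\in L^q$. Differentiating the identity $\int\inp{R_h(z)}{U_z}=0$ in $z$ shows that $R_h(z)\perp T_z$. So there is a unique $w_h(z)\perp\cz_z$ with $L_zw_h(z)=-R_h(z)$. The function
\[
\Phi_h(z)=S_h(z)+\frac12\int\inp{R_h(z)}{w_h(z)}
\]
is continuous in $z$ and quadratic in $h$.

\begin{Lem}\label{lem:gauge}
Let $Y$ be a polynomial vector field of degree at most $3$, and let $\mathcal KY$ be the trace-free symmetric part of $\nabla Y$. Then $\Phi_{h+\mathcal KY}=\Phi_h$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:exp}(1), $(0,U_z)$ is a critical point of $(h,\psi)\mapsto J_{g_B}(\psi)$, $B=e^h$, with respect to both variables. The quadratic term of the Taylor expansion there is
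\[
Q(h,w)=S_h(z)+\int\inp{R_h(z)}w+\frac12\int\inp{L_zw}w ,
\]
and $\Phi_h(z)$ is the stationary value of $Q(h,\cdot)$.

Suppose first that $Y$ is smooth with compact support. Its flow, followed by the conformal change that restores the volume form, acts on pairs $(h,\psi)$ and preserves the functional. The orbit of $(0,U_z)$ thus consists of critical points. Its tangent vector has the form $\pm(\mathcal KY,w_Y)$ with $w_Y\in C_c^\infty$, and lies in the null space of $Q$. Hence $Q(h+\mathcal KY,w+w_Y)=Q(h,w)$, which proves the claim in this case. For polynomial $Y$, apply this to $\chi(x/t)Y$ and let $t\to\infty$, using dominated convergence.
\end{proof}

For an algebraic Weyl tensor $W$ put $(H_W)_{ij}=\sum W_{ikjl}x_kx_l$, as in \cite{Brendle}. This tensor is trace-free, divergence-free and harmonic, and $H_W(x)x=0$.

\begin{Prop}\label{prop:model}
There are a Weyl tensor $W_0\neq0$ and a trace-free symmetric homogeneous cubic $K$ such that, for $h=H_{W_0}+K$, the function $\Phi_h$ takes negative values and $\{\Phi_h\leq-\de\}$ is compact for every $\de>0$.
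\end{Prop}

\begin{proof}
Let $W_0=I_2\otimes I_2-I_3\otimes I_3$, with $I_2,I_3$ regarded as $2$-forms on $\R^4\subset\R^m$. This is a Weyl tensor, and $H_{W_0}=\rho^2\dot B_0$ for the path used in case $(a)$. By \eqref{Skappa}, if $\Ga\ga=\ga$ then
\begin{equation}\label{neg}
S_{H_{W_0}}(\lm,0,\ga)=-c_0\lm^4,\qquad c_0>0 .
\end{equation}
Let $W'\neq0$ be a Weyl tensor on $\R^{m-1}$ invariant under $O(2)\times O(m-3)$, for instance that of $S^2\times S^{m-3}$. Its components $W'_{ijij}$, $i\neq j$, are all non-zero. Put $K=x_mH_{W'}$. Then $K$ is also trace-free, divergence-free and harmonic, with $K(x)x=0$. Each coordinate reflection maps $K$ to $\pm K$.

Consider the linearized curvature operator
\[
\mathcal R(h)_{ikjl}=\tfrac16(\pa_k\pa_lh_{ij}+\pa_i\pa_jh_{kl}-\pa_k\pa_jh_{il}-\pa_i\pa_lh_{kj}),
\]
normalized so that $\mathcal R(H_W)=W$. By the properties of $K$, $W(\xi)=\mathcal R(K)(\xi)$ is a Weyl tensor, linear in $\xi$. For $i,j,k,l<m$,
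\[
W(\xi)_{ikjl}=\xi_mW'_{ikjl},\qquad W(\xi)_{imjl}=\frac12\sum_{k<m}W'_{ikjl}\xi_k .
\]
Hence $|W(\xi)|\geq c|\xi|$. The tensor $h(\xi+\cdot)-H_{W_0+W(\xi)}-K$ is trace-free, has degree at most $2$ and is annihilated by $\mathcal R$. By Saint-Venant's theorem it is the symmetrized gradient of a polynomial vector field of degree at most $3$. Lemmas \ref{lem:gauge} and \ref{lem:exp}(2) now give
\begin{equation}\label{center}
\Phi_h(\lm,\xi,\ga)=S_{H_{W_0}+K_\xi}(\lm,0,\ga),\qquad K_\xi=H_{W(\xi)}+K .
\end{equation}

We claim that $\Om_{K_\xi}$ does not contribute to $S_{K_\xi}(\lm,0,\ga)$. Its contribution is a multiple of $\inp{A(\xi)\ga}\ga$, where
\[
A(\xi)=\int(\lm^2+|x|^2)^{-m}(\lm+x)\,\Om_{K_\xi}\,(\lm-x)\,dx .
\]
This is the sum of a $3$-form and a $4$-form, with coefficients of degree at most $2$ in $\xi$. For a coordinate reflection $\iota$ we have $\iota_*K_\xi=\pm K_{\iota\xi}$, so $A(\iota\xi)=\iota_*A(\xi)$. Each coefficient is therefore odd in at least three of the variables $\xi_i$, and must vanish.

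Since $H_{W(\xi)}$ is even in $x$ and $K$ is odd, it follows that $S_{K_\xi}(\lm,0,\ga)\geq c\lm^4(|\xi|^2+\lm^2)$. By scaling, the terms of \eqref{center} that contain $W_0$ are $O(\lm^4(1+\lm+|\xi|))$. Thus
\[
\Phi_h(\lm,\xi,\ga)\geq\lm^4\big(c'(\lm^2+|\xi|^2)-C\big),\qquad c'>0,
\]
which gives the compactness. By \eqref{neg} and \eqref{center}, $\Phi_h(\lm,0,\ga)=-c_0\lm^4+O(\lm^5)$ when $\Ga\ga=\ga$.
\end{proof}

\subsection{Lyapunov--Schmidt reduction of the functional}

Let $g$ be a smooth metric on $M$ that is flat on a ball. After a constant rescaling we identify this ball with $\{|x|<3\}$. Let $h=\vr(H_{W_0}+K)$ with $\vr>0$ fixed. For $\ell\geq0$ put
\begin{equation}\label{gl}
g_\ell=g_B,\qquad B=\exp\big(\vr\chi\,(\ell H_{W_0}+K)\big).
\end{equation}
For $\ell>0$ this says $B=\exp(\ell^3\chi(x)h(x/\ell))$. Write $D_\ell$ and $J_\ell$ for the operator and the functional of $g_\ell$. The coefficients of $D_\ell-D_0$ are $O(\ell)$.

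Harmonic spinors are treated as additional parameters. Let $\ch=\ker D_0$, and let $(z,\phi)$ range over a fixed compact set, with $\phi\in\ch$. Set $z_\ell=(\ell\lm,\ell\xi,\ga)$ and
\[
t=\ell^{6/p}=\ell^{3-3/m},\qquad V=\chi U_{z_\ell},\qquad \Psi=V+t\phi,\qquad \cz=\cz_{z_\ell}\oplus\chi_0\ch .
\]
Here $\chi_0\geq0$ is a fixed smooth function, not identically zero, that vanishes on $\{|x|\leq2\}$.

\begin{Prop}\label{prop:red}
For small $\ell>0$ there is a unique small $w\perp\cz$ with $D_\ell(\Psi+w)-N(\Psi+w)\in\cz$. It is $C^1$ in $(z,\phi)$, and $\|w\|=O(\ell^3)$. If $(z,\phi)$ is a critical point of
\[
f_\ell(z,\phi)=\ell^{-6}\Big(J_\ell(\Psi+w)-\frac\Lm{2m}\Big),
\]
then $\Psi+w$ solves \eqref{SY} for $g_\ell$. As $\ell\to0$,
\[
f_\ell\to\Phi_h(z)-\tfrac1p\|\phi\|_p^p\qquad\text{and}\qquad \pa_\phi f_\ell\to-\pa_\phi\big(\tfrac1p\|\phi\|_p^p\big)\qquad\text{uniformly.}
\]
\end{Prop}

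\begin{proof}
\emph{The linear estimate.} Let $L=D_\ell-N'(\Psi)$. By unique continuation the pairing of $\chi_0\ch$ with $\ch$ is non-degenerate, so the analogue of \eqref{coer} holds for $D_0$ and $\chi_0\ch$. Choose a logarithmic cut-off $\bt$, equal to $1$ for $|x|\leq\ell^{2/3}$ and to $0$ outside $\{|x|\leq\ell^{1/3}\}$, with $\|\nabla\bt\|_m=o(1)$. We have
\begin{equation}\label{holder}
\|N'(u)-N'(v)\|_m\leq C\|u-v\|_p^{p-2}.
\end{equation}
Hence, in operator norm, $L=L_{z_\ell}+o(1)$ on the support of $\bt$ and $L=D_0+o(1)$ on the support of $1-\bt$. Apply the two estimates to $\bt w$ and $(1-\bt)w$, and add. The commutator terms are $o(1)\|w\|$, so
\begin{equation}\label{coerM}
\|w\|+\|c\|_q\leq C\|Lw-c\|_q\qquad\text{for }w\perp\cz,\ c\in\cz .
\end{equation}
The map $(w,c)\mapsto Lw-c$ has index zero and is therefore invertible.

\emph{The approximate solution.} Denote by $[R_h]_\ell=\chi\ell^{-a-1}R_h(z)(\cdot/\ell)$ and $[w_h]_\ell=\chi\ell^{-a}w_h(z)(\cdot/\ell)$ the rescaled spinors. Cutting off $U_{z_\ell}$ changes the equation by $O(\ell^a)$ in $L^q$ and the functional by $O(\ell^{2a})$, and $a>3$. So \eqref{cart}, Lemma \ref{lem:exp}(1) and dominated convergence in the variable $x/\ell$ give
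\[
D_\ell V-N(V)=\ell^3[R_h]_\ell+o(\ell^3)\ \text{ in }L^q,\qquad J_\ell(V)=\frac\Lm{2m}+\ell^6S_h(z)+o(\ell^6).
\]
For the terms with $\phi$ we use
\[
\|D_\ell\phi\|_\infty+\big\||V|^{p-2}\big\|_q\leq C\ell,\qquad \int\big(|V|+|V|^{p-1}\big)\leq C\ell^a .
\]
They imply
\begin{align*}
\|D_\ell\Psi-N(\Psi)-D_\ell V+N(V)\|_q&\leq C(\ell t+t^{p-1})=o(\ell^3),\\
\big|J_\ell(\Psi)-J_\ell(V)+\tfrac1p\ell^6\|\phi\|_p^p\big|&\leq C(\ell^at+\ell t^2)=o(\ell^6).
\end{align*}
The last step uses $a>3+3/m$, which holds for $m\geq8$.

\emph{The correction.} By \eqref{holder}, \eqref{coerM} and the contraction principle, $w$ exists, is unique in a small ball, and $\|w\|=O(\ell^3)$. It is $C^1$ by the implicit function theorem. Since $[w_h]_\ell\perp\cz$ and $L[w_h]_\ell=-[R_h]_\ell+o(1)$ in $L^q$, estimate \eqref{coerM} gives $w=\ell^3[w_h]_\ell+o(\ell^3)$. Consequently
\[
J_\ell(\Psi+w)=J_\ell(\Psi)+\frac{\ell^6}2\int\inp{R_h(z)}{w_h(z)}+o(\ell^6),
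\]
which is the first limit.

Let $c=D_\ell(\Psi+w)-N(\Psi+w)\in\cz$. As $\cz$ does not depend on $\phi$, we have for $\phi'\in\ch$
\[
\ell^6\pa_\phi f_\ell[\phi']=t\int\inp c{\phi'}=t\int\inp{\Psi+w}{D_\ell\phi'}-t\int\inp{N(\Psi+w)}{\phi'} .
\]
Moreover $\|V+w\|_{p-1}\leq C(\ell^{a/(p-1)}+\ell^3)=o(t)$, again because $a>3+3/m$. So the first term on the right is $O(\ell t^2)=o(\ell^6)$, and $N(\Psi+w)=t^{p-1}(N(\phi)+o(1))$ in $L^1$. Since $t^p=\ell^6$, this is the second limit.

Finally, let $(z,\phi)$ be critical, and write $c=c_1+c_2$ with $c_1\in\cz_{z_\ell}$ and $c_2\in\chi_0\ch$. The spinor $V$ vanishes on the support of $c_2$, and $\chi_0\ch$ does not depend on $z$. Differentiating the constraint $w\perp\cz$ in $z$, we get
\[
0=\int\inp c{\pa_zV+\pa_zw}=\int\inp{c_1}{\pa_zV}+O(\|c_1\|_q\|w\|).
\]
Hence $c_1=0$. Then $\pa_\phi f_\ell=0$ gives $c_2\perp\ch$, so $c_2=0$.
\end{proof}

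\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
\emph{Step 1: one solution.} Keep the setting of Proposition \ref{prop:red}. By Proposition \ref{prop:model}, $\Phi_h$ attains a negative minimum $-4\de$ at some $z_*$. The sets
\[
\Sigma=\{\Phi_h\leq-\de\},\qquad \mathbb B=\{\phi\in\ch:\ \tfrac1p\|\phi\|_p^p\leq5\de\}
\]
are compact. For small $\ell$, the function $f=f_\ell$ satisfies on $\Sigma\times\mathbb B$
\begin{equation}\label{open}
\big|f-\Phi_h+\tfrac1p\|\phi\|_p^p\big|<\frac\de4,\qquad \pa_\phi f\neq0\ \text{ where }\tfrac1p\|\phi\|_p^p\geq\de .
\end{equation}
We claim that any $C^1$ function with these properties has a critical point in the band $\{-5\de\leq f\leq-3\de\}$. If $\ch=0$, minimize over $\Sigma$. Otherwise, suppose there is none. The band misses $\Sigma\times\pa\mathbb B$, where $f<-5\de$. At its points in $\pa\Sigma\times\mathbb B$ we have $\pa_\phi f\neq0$. So on the band there is a smooth vector field that strictly decreases $f$ and has no $z$-component near $\pa\Sigma\times\mathbb B$. Cut it off so that it vanishes on $\{f\leq-5\de\}$. Its flow deforms the disc $\{z_*\}\times\mathbb B\subset\{f<-3\de\}$ into $\{f\leq-\frac92\de\}$, within $\Sigma\times\mathbb B$ and with the boundary fixed. The latter set misses $\{\phi=0\}$. Projecting to $\mathbb B$, we obtain a map $\mathbb B\to\mathbb B\setminus\{0\}$ that is the identity on $\pa\mathbb B$. This contradicts Brouwer's theorem.

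We thus get a solution $\psi=\Psi+w$ for $g_\ell$ with
\begin{equation}\label{one}
\Lm-10m\de\ell^6\leq\ce(\psi)<\Lm,\qquad \sup_M|\psi|\geq c\,\ell^{-a}.
\end{equation}
The second bound holds because a fixed amount of energy lies in $\{|x|\leq\ell\}$.

\emph{Step 2: persistence.} Fix a small $\ell$. A metric near $g_\ell$ is conformal to a nearby one with the same volume form. By the implicit function theorem and the compactness of $\Sigma\times\mathbb B$, the reduction persists for such metrics, and $w$ and $f$ vary continuously in $C^1(\Sigma\times\mathbb B)$. The conditions \eqref{open} are open. So every metric in some $C^\infty$ neighborhood of $g_\ell$ has a solution satisfying \eqref{one}.

\emph{Step 3: iteration.} By conformal invariance we may assume that $g_*$ is flat on an open set. Choose pairwise disjoint balls $O_1,O_2,\dots$ in it. Starting from $g^{(0)}=g_*$, let $g^{(i)}$ be obtained from $g^{(i-1)}$ by the modification \eqref{gl} in $O_i$. Choosing first $\vr$ and then $\ell$ small, we make $g^{(i)}$ as close to $g^{(i-1)}$ in $C^\infty$ as we wish. We also ensure that every metric in a closed neighborhood $\mathcal U_i$ of $g^{(i)}$ has a solution with
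\[
\Lm-\frac1i<\ce(\psi)<\Lm,\qquad \sup_M|\psi|>i .
\]
Take the steps so small that $g^{(i)}$ lies in the interior of $\mathcal U_1\cap\dots\cap\mathcal U_{i-1}$ and that $g^{(i)}$ converges in $C^\infty$ to a metric $g$ in the prescribed neighborhood of $g_*$. Then $g$ belongs to every $\mathcal U_i$, which gives (2)--(4).

The Weyl tensor of $g$ at the center of $O_1$ is a non-zero multiple of $W_0$. By (3) and \eqref{var}, the inequality \eqref{BHL} is strict. This proves (1).
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:quat}}\label{app:quat}

On the unit sphere,
\[
\pa_{E_i}n=E_i,\quad \pa_{E_i}E_i=-n,\quad \pa_{E_i}E_j=-E_l,\quad \pa_{E_i}E_l=E_j,\quad \pa_{F_\al}E_i=I_iF_\al ,
\]
and $\pa_{E_i}F_\al$ is horizontal. Put $\Theta_i=\frac14\sum_\al F_\al(\pa_{E_i}F_\al)$. Then $\dv E_i=0$ and
\begin{equation}\label{vert}
E_i\nabla^F_{E_i}\ga=\big(-\tfrac12n+\tfrac12E_1E_2E_3-E_i\Theta_i\big)\ga .
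\end{equation}
The brackets satisfy
\[
[E_i,E_j]=-2E_l,\qquad [E_i,F_\al]=\pa_{E_i}F_\al-I_iF_\al,\qquad \inp{[F_\al,F_\bt]}{E_i}=-2\inp{I_iF_\al}{F_\bt}.
\]
In the last sum of \eqref{frame}, the triple $(E_1,E_2,E_3)$ therefore contributes $-\frac12\sum_i\frac{b_jb_l}{b_i}E_1E_2E_3$. The triples $(E_i,E_j,F_\al)$ contribute nothing. The triples $(E_i,F_\al,F_\bt)$ contribute
\[
\sum_i\Big(b_iE_i\Theta_i-\frac12\Big(b_i+\frac{b_0^2}{b_i}\Big)E_i\varpi_i\Big).
\]
The remaining terms are purely horizontal, and their sum is $b_0A_0$ with $A_0$ independent of $b$. Setting all $b_i=1$ and using $\cd_0\ga=-\frac d2n\ga$, we find $A_0\ga=(-\frac{d-3}2n+\sum_iE_i\varpi_i)\ga$. Adding up gives \eqref{quat}.

(1) For $d=3$ we have $nE_1E_2E_3=\Ga$ and $b_jb_l/b_i=b_i^{-2}$. If $\Ga\ga=\ga$, then $E_1E_2E_3\ga=-n\ga$, and \eqref{vert} gives $E_i\nabla^F_{E_i}\ga=-n\ga$. Now
\[
\cd_b=\sum_ib_iE_i\nabla^F_{E_i}-\frac12\sum_ib_i^{-2}\,E_1E_2E_3 .
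\]
Multiplication by $E_1$ commutes with $E_1\nabla^F_{E_1}$ and $E_1E_2E_3$. It anticommutes with $n$ and with $E_i\nabla^F_{E_i}$ for $i=2,3$. Both formulas follow.

(2) The centralizer $Sp(2)$ of $I_1,I_2,I_3$ is transitive on $S^7$ and fixes a $3$-dimensional subspace of $\mbs_8$ \cite{Wang}. This subspace lies in the fixed space of $Sp(1)\times Sp(1)$, which is
\[
\{\ga\in\mbs_8:\ e_1e_2e_3e_4\ga=e_5e_6e_7e_8\ga=-\ga\}\cong\C^2\otimes\C^2 .
\]
There $P_i=e_1e_{1+i}$ and $P_i'=e_5e_{5+i}$ act as quaternion units on the first and second factor. The K\"ahler form of $I_i$ acts as $2(P_i+P_i')$ and commutes with $Sp(2)$. So the $3$-dimensional subspace is invariant under the diagonal $\mathfrak{su}(2)$, and must be $\mathrm{Sym}^2\C^2$.

In terms of Pauli matrices, $-P_iP_i'=\sigma_i\otimes\sigma_i$. Hence $\mathrm{Sym}^2\C^2$ has a unitary basis $\ga_1,\ga_2,\ga_3$ with $-P_iP_i'\ga_k=(1-2\de_{ik})\ga_k$. At $n=e_1$ we have $E_i=-nP_i$ and $\varpi_i\ga_k=2P_i'\ga_k$, so
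\[
E_1E_2E_3\ga_k=n\ga_k,\qquad E_i\varpi_i\ga_k=2(1-2\de_{ik})n\ga_k .
\]
By $Sp(2)$-invariance these identities hold at every point of $S^7$. Inserting them in \eqref{quat} proves (2). \qed

\subsection{Proof of Lemma \ref{lem:exist}}\label{app:exist}

The finite-dimensional space $\cw_1$ is stable under $n$, under $e_j$ for $j>4$, and under $\cd_0$ by Lemma \ref{lem:quat}(1). These operators are symmetric or skew-symmetric, so they commute with the orthogonal projection of $L^2(S^3,\mbs_m)$ onto $\cw_1$. Applying this projection for each $y$ gives an operator $\Pi$ that is bounded on $L^p$ and $L^q$. By Lemma \ref{lem:sep} it commutes with $D$ on test spinors supported off the axis. These are dense in $\msd$, since the axis has codimension $4>q$. Hence $\Pi D^{-1}=D^{-1}\Pi$.

The two summands of $E_1\ga+nE_1\ga'$ lie in different eigenspaces of $\Ga$. So the elements of $\cw_1$ have constant length, and for $f$ in the range of $\Pi$ the function $|f|$ depends only on $y$. In particular $|f|^{q-2}f$ is again in the range of $\Pi$. Put
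\[
\kappa=\sup\Big\{\int\inp{D^{-1}f}f:\ \Pi f=f,\ \|f\|_q=1\Big\}<\infty .
\]
We have $\kappa>0$. Indeed, take $\phi\in\cw_1\setminus\{0\}$ with $\sqrt{-1}\,n\phi=\phi$ and a test function $u(y)\not\equiv0$. Then $\psi=e^{\sqrt{-1}\,k\rho}u\phi$ has $\int\inp{D\psi}\psi>0$ for large $k$.

Ekeland's principle gives a maximizing sequence with $D^{-1}f_j-\kappa|f_j|^{q-2}f_j\to0$ in $L^p$; here we use that this expression is fixed by $\Pi$. The spinors $\psi_j=\kappa^{-(p-1)/(p-2)}D^{-1}f_j$ are bounded in $\msd$ and satisfy
\[
\Pi\psi_j=\psi_j,\qquad D\psi_j-N(\psi_j)\to0\ \text{ in }L^q,\qquad \liminf\|\psi_j\|_p>0 .
\]
A bounded sequence in $\msd$ that does not tend to $0$ in $L^p$ has, after translations and dilations, a subsequence with non-zero weak limit \cite{Solimini}. So there are $\xi_j$ and $\lm_j$ such that $\lm_j^a\psi_j(\xi_j+\lm_j\cdot)$ has a non-zero weak limit along a subsequence.

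The ratios $|\xi_j'|/\lm_j$ are bounded. Otherwise, rotating $x'$ would give arbitrarily many disjoint balls, each carrying a fixed amount of $\int|\psi_j|^p$. We may therefore take $\xi_j'=0$. Then the rescaling commutes with $\Pi$, and the weak limit $\psi\neq0$ satisfies $\Pi\psi=\psi$ and $D\psi=N(\psi)$. \qed

\end{document}
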